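\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\def\Remarks{\noindent\textbf{Remarks.}\ }
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}

\title[A short proof of the Fermi golden rule]%
{A short proof of the Fermi golden rule for 0th order pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem on analytic perturbations of an embedded eigenvalue of a 0th order pseudodifferential operator: the Fermi golden rule for a simple eigenvalue, and the form of the Puiseux expansions for a multiple one. The original proof rests on the analyticity of eigenfunctions, obtained by propagating analytic singularities. We show that this step is not needed. Once resonances are defined, the theorem follows from the spectral theorem and the perturbation theory of isolated eigenvalues. The analyticity of eigenfunctions is then recovered as a consequence.
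\end{abstract}

\maketitle

\section{Introduction}

This note concerns the resonances which emerge from an embedded eigenvalue of a self-adjoint 0th order pseudodifferential operator $P$ under a perturbation $P(s)$. Such operators were proposed as models of internal waves by Colin de Verdi\`ere and Saint-Raymond \cite{attractor}; see also Colin de Verdi\`ere \cite{co} and Dyatlov and Zworski \cite{force}. For analytic symbols, Galkowski and Zworski \cite{vis} defined the resonances of $P$ as its eigenvalues on a space of hyperfunctions $H_\Lambda$. Wang \cite[Theorem 1]{wang} proved that the resonances of $P(s)$ obey a Fermi golden rule at a simple eigenvalue and have Puiseux expansions of a special form at a multiple one.

The difficulty in that theorem is that its formulas pair elements of $H_\Lambda$ with an eigenfunction $u$ using the $L^2$ product, although $H_\Lambda$ need not be contained in $L^2$. Most of the proof in \cite{wang} is spent on justifying this pairing by showing that $u$ is real analytic. That takes analytic wavefront sets, weighted estimates for the FBI transform and the construction of a second escape function. A Grushin problem and the Weierstrass preparation theorem then finish the argument.

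We replace the regularity theory by the following observation. At a simple eigenvalue, the Riesz projection of $P$ on $H_\Lambda$ is bounded, and by the spectral theorem it is given by $w\mapsto\langle w,u\rangle u$ on a dense subspace. So $\langle\,\cdot\,,u\rangle$ is automatically continuous on $H_\Lambda$. The same projection reduces the problem to a matrix, with no Grushin problem or preparation theorem. From \cite{vis} we take only the facts needed to define resonances.

The tools are classical. The comparison of the two projections is the argument of Aguilar and Combes \cite{ac} for dilation analytic potentials. In the present setting the real poles are described in \cite[Theorem 2 and Lemma 7.9]{vis}; we prove what we need about them. For the use of Kato's theory \cite{kato} in the study of resonances we refer to Simon \cite{simon}, and for abstract versions to Agmon \cite{agmon} and to Engelmann, M{\o}ller and Rasmussen \cite{emr}. That the sign of the imaginary part restricts the Puiseux series was found by Howland \cite{howland}.

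\subsection{Main results.}
Let $\TT^n=\RR^n/(2\pi\ZZ)^n$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2=L^2(\TT^n)$, linear in the first argument. Given $a_1,a_2>0$, denote by $\mathscr S$ the Banach space of bounded holomorphic functions $q(z,\xi)$, $2\pi\ZZ^n$-periodic in $z$, on
\[
 \{(z,\xi)\in\CC^{2n}:\ |\Im z|<a_1,\ |\Im\xi|<a_2\langle\Re\xi\rangle\}.
\]
We use the standard quantization, for which $\Op(q)e^{ik\cdot x}=q(x,k)e^{ik\cdot x}$, $k\in\ZZ^n$. As in \cite{wang}, we consider for $s\in(-s_0,s_0)$ a family
\begin{equation}
\label{family}
 P(s)=\Op(p(s))=P(s)^*,\qquad s\mapsto p(s)\in\mathscr S\ \text{ analytic}.
\end{equation}
(The topology is left implicit in \cite{wang}, where $P(s)$ is treated as analytic in operator norm.) We write $P=P(0)$, $p=p(0)$, and dots denote derivatives at $s=0$. The dynamical assumption is needed only at $s=0$: for some $F\in S^1(T^*\TT^n)$ and $C>0$,
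\begin{equation}
\label{escape}
 H_pF>0\quad\text{on }\{p=0\}\cap\{|\xi|>C\}.
\end{equation}

Fix a sufficiently small $\theta>0$ and let $H_\Lambda$ be the space associated with $\theta F$ in \cite{vis}, see \S\ref{hspace}. There is $\zeta_0>0$ such that, for small $s$, the resolvent $R(s,\zeta)=(P(s)-\zeta)^{-1}:H_\Lambda\to H_\Lambda$ is meromorphic in
\[
 \Omega=(-\zeta_0,\zeta_0)+i(-\theta\zeta_0,\infty).
\]
Its poles are, by definition, the resonances of $P(s)$. We put $R(\zeta)=R(0,\zeta)$.

\begin{theo}[{Wang \cite[Theorem 1]{wang}}]
\label{main}
Assume \eqref{family} and \eqref{escape}, and let $\lambda\in\Omega$ be an $L^2$ eigenvalue of $P$ of multiplicity $m$. Then the eigenspace lies in $H_\Lambda$, and for small $|s|$ the resonances of $P(s)$ near $\lambda$ are given by $m$ functions $\lambda_1(s),\dots,\lambda_m(s)$ with $\lambda_\ell(0)=\lambda$ and the following properties.
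\begin{enumerate}
\item (Fermi golden rule) If $m=1$, then $\lambda_1$ is analytic near $0$ and
\begin{equation}
\label{fgr}
 \Im\ddot\lambda_1=-2\Im\langle\Pi_\perp R(\lambda)\Pi_\perp\dot Pu,\dot Pu\rangle,
\end{equation}
where $u$ is an $L^2$ normalized eigenfunction and $\Pi_\perp=I-\langle\,\cdot\,,u\rangle u$.

\item For any $m$, the $\lambda_\ell$ can be grouped into cycles of convergent Puiseux series
\begin{equation}
\label{cycle}
 \lambda_\ell(s)=\lambda+\sum_{j\geq1}c_j\omega^{j\ell}s^{j/d},\qquad 1\leq\ell\leq d,\quad \omega=e^{2\pi i/d}.
\end{equation}
For each cycle, either $d=1$ and every $c_j$ is real, or for some $J\geq1$
\begin{equation}
\label{form}
 \lambda_\ell(s)=\lambda+c_ds+c_{2d}s^2+\dots+c_{2Jd}s^{2J}+c_{2Jd+1}\omega^\ell s^{2J+1/d}+\cdots,
\end{equation}
where $c_d,c_{2d},\dots,c_{(2J-1)d}$ are real and $\Im c_{2Jd}<0$.
\end{enumerate}
\end{theo}

The proof shows that the right-hand side of \eqref{fgr} is well defined: $\Pi_\perp$ and $\langle\,\cdot\,,\dot Pu\rangle$ extend by continuity from $H_\Lambda\cap L^2$ to $H_\Lambda$, and $\Pi_\perp R(\zeta)\Pi_\perp$ is holomorphic at $\lambda$. For examples, and for a separate result on viscosity limits which is not discussed here, see \cite{wang}.

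The regularity statement that we bypass, \cite[Lemma 3.1]{wang}, follows by applying the same perturbation argument to the translates of $P$.

\begin{theo}
\label{analytic}
Under the same assumptions, every $L^2$ eigenfunction of $P$ with eigenvalue in $\Omega$ is real analytic.
\end{theo}

\subsection{Organization of the paper}
The results we quote are stated in \S\ref{pre}. In \S\ref{residue}, we identify the residue of the resolvent at an eigenvalue. Theorem \ref{main} is proved in \S\ref{pf1}. Theorem \ref{analytic}, which plays no part in that proof, is deduced in \S\ref{pf2}.

\section{Preliminaries}
\label{pre}

\subsection{Space of hyperfunctions}
\label{hspace}
For $\delta\in\RR$, let $\mathscr A_\delta$ be the Hilbert space of formal Fourier series $w$ with $\sum_k|\widehat w(k)|^2e^{4\delta|k|}<\infty$. The definition of resonances rests on three properties of the Hilbert space $H_\Lambda$, valid when $\theta$ is small enough.
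\begin{enumerate}
\item[(H1)] For some $\delta\in(0,a_1/2)$ there are continuous inclusions $\mathscr A_\delta\subset H_\Lambda\subset\mathscr A_{-\delta}$, the first with dense range \cite[\S4]{vis}.
\item[(H2)] $\Op(q)$ is bounded on $H_\Lambda$ for $q\in\mathscr S$ \cite[\S6]{vis}.
\item[(H3)] Under \eqref{escape}, $P-\zeta$ is Fredholm on $H_\Lambda$ for $\zeta\in\Omega$ \cite[Lemma 7.4]{vis}.
\end{enumerate}
We use nothing else about $H_\Lambda$, and we use \eqref{escape} only through (H3).

By (H1), the Fourier coefficients are continuous functionals on $H_\Lambda$ which separate points. Moreover, trigonometric polynomials are dense in $H_\Lambda$, so
\[
 Y:=H_\Lambda\cap L^2\quad\text{is dense in both $H_\Lambda$ and $L^2$.}
\]
The matrix entries of $\Op(q)$ in the Fourier basis are bounded by $\|q\|_{\mathscr S}e^{-a_1|k-k'|}$. By Schur's test, $\Op(q)$ is bounded on $L^2$ and on $\mathscr A_{-\delta}$. Its actions on $L^2$ and $H_\Lambda$ are restrictions of the action on $\mathscr A_{-\delta}$, so they agree on $Y$ and preserve $Y$. The closed graph theorem gives $\|\Op(q)\|_{H_\Lambda\to H_\Lambda}\leq C\|q\|_{\mathscr S}$. Thus $P(s)$ is norm analytic on both spaces, and $\dot P$, $\ddot P$ preserve $Y$ and are self-adjoint on $L^2$.

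Decrease $\zeta_0$ slightly, keeping $\lambda\in\Omega$. For every $Q$ close enough to $P$ in norm, $Q-\zeta$ is then Fredholm on $H_\Lambda$ for all $\zeta\in\Omega$, because it is invertible for large $\zeta$ and Fredholm operators form an open set. By the analytic Fredholm theorem \cite[Appendix C]{res}, $(Q-\zeta)^{-1}$ is meromorphic in $\Omega$ with poles of finite rank. The poles form the spectrum of $Q$ in $\Omega$. This applies to $Q=P(s)$ for small $s$.

\subsection{Riesz projections}
\label{riesz}
Let $Q(s)$ be a holomorphic family of bounded operators on a Banach space, and let $D$ be a closed disc whose boundary avoids the spectrum of $Q(0)$. For small $s\in\CC$,
\begin{equation}
\label{proj}
 \Pi(s)=\frac1{2\pi i}\oint_{\partial D}(\zeta-Q(s))^{-1}d\zeta
\end{equation}
is a holomorphic family of projections of constant rank commuting with $Q(s)$. The spectrum of $Q(s)$ in $D$ is the spectrum of its restriction to $\Ran\Pi(s)$; see \cite[\S III.6.4, \S VII.1.3]{kato}. If $u_1,\dots,u_m$ is a basis of $\Ran\Pi(0)$, this restriction has a holomorphic matrix $M(s)$ in the basis $\Pi(s)u_1,\dots,\Pi(s)u_m$.

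The eigenvalues of a holomorphic matrix $M(s)$ fall into cycles near $s=0$ \cite[\S II.1.2]{kato}. A cycle of period $d$ consists of the $d$ values $g(t)$, $t^d=s$, of a convergent power series $g$, and these values are distinct for small $s\neq0$.

\section{Residues at eigenvalues}
\label{residue}

In this section we compare the resolvents on $H_\Lambda$ and on $L^2$, following \cite{ac}.

\begin{lemm}
\label{key}
Let $s$ be real and small.
\begin{enumerate}
\item $R(s,\zeta)$ has no poles with $\Im\zeta>0$, and for such $\zeta\in\Omega$ it agrees on $Y$ with the $L^2$ resolvent of $P(s)$.
\item Let $\lambda\in\Omega$ be an $L^2$ eigenvalue of $P(s)$ and $E$ the orthogonal projection onto its eigenspace. Then $\lambda$ is a simple pole of $R(s,\zeta)$, and its Riesz projection $\Pi=\lim_{\zeta\to\lambda}(\lambda-\zeta)R(s,\zeta)$ satisfies
\[
 \Pi|_Y=E|_Y,\qquad \Ran\Pi=\Ran E.
\]
\end{enumerate}
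\end{lemm}

\begin{proof}
Let $w\in Y$. For large $\zeta$, the series $-\sum_{j\geq0}\zeta^{-j-1}P(s)^jw$ converges in both $H_\Lambda$ and $L^2$, so the two resolvents agree on $w$. By unique continuation of each Fourier coefficient, they agree on $w$ throughout $\Omega\cap\{\Im\zeta>0\}$, away from possible poles. The $L^2$ resolvent is holomorphic there. Hence every singular Laurent coefficient of $R(s,\cdot)$ at a point of this set vanishes on $Y$, and by density on $H_\Lambda$. This proves (1).

By (1) and the spectral theorem,
\[
 -i\epsilon R(s,\lambda+i\epsilon)w\to Ew\quad\text{in }L^2,\qquad\epsilon\to0+.
\]
Taking Fourier coefficients again, we see that the Laurent coefficients of order less than $-1$ at $\lambda$ vanish on $Y$, hence on $H_\Lambda$, and that $\Pi w=Ew$. The space $\Pi Y=EY$ is finite dimensional, since $\Pi$ has finite rank. It is dense in $\Ran\Pi$ and in $\Ran E$, so it equals both.
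\end{proof}

\section{Proof of Theorem \ref{main}}
\label{pf1}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part 1}.
Let $D\subset\Omega$ be a closed disc centered at $\lambda$ and containing no other resonance of $P$. Define $\Pi(s)$ by \eqref{proj} for $P(s)$ acting on $H_\Lambda$. By Lemma \ref{key}, the range of $\Pi=\Pi(0)$ is the $L^2$ eigenspace. By \S\ref{riesz}, the resonances of $P(s)$ in $D$ are therefore the eigenvalues of a holomorphic $m\times m$ matrix $M(s)$ with $M(0)=\lambda I$. This gives the expansions \eqref{cycle}, and the analyticity of $\lambda_1$ when $m=1$.

Consider a cycle $g(t)=\lambda+\sum_{j\geq 1}c_jt^j$ of period $d$. If $\eta^{2d}=1$ and $r>0$ is small, then $g(r\eta)$ is a resonance of $P(s)$ for the real value $s=(r\eta)^d$. By Lemma \ref{key}(1),
\begin{equation}
\label{sign}
 \sum_{j\geq1}\Im(c_j\eta^j)\,r^j\leq0.
\end{equation}
Call $j$ \emph{neutral} if $\Im(c_j\eta^j)=0$ for all such $\eta$. Taking $\eta=1$ and $\eta=e^{i\pi/d}$, we see that $c_j$ is then real, and is zero unless $d$ divides $j$. If every $j$ is neutral, then $g$ is a real power series in $t^d$. The $d$ values in the cycle coincide, so $d=1$.

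Otherwise let $k$ be the first index which is not neutral. Dividing \eqref{sign} by $r^k$ and letting $r\to0$ shows that the $2d$ numbers $\Im(c_k\eta^k)$ are nonpositive. They are not all zero, so
\[
 \Im\Big(c_k\sum_{\eta^{2d}=1}\eta^k\Big)<0.
\]
The sum equals $2d$ if $2d$ divides $k$ and vanishes otherwise. Hence $k=2Jd$ and $\Im c_k<0$, which is \eqref{form}.

\medskip\noindent
\textbf{Part 2}.
Let $m=1$. The formula $\Pi w=L(w)u$ defines a bounded functional $L$ on $H_\Lambda$, and $L\circ(P-\lambda)=0$ because $\Pi$ commutes with $P$. By Lemma \ref{key}(2) and the self-adjointness of $\dot P$,
\begin{equation}
\label{pairing}
 L(w)=\langle w,u\rangle,\qquad L(\dot Pw)=\langle w,\dot Pu\rangle,\qquad w\in Y.
\end{equation}
Thus $I-\Pi$ and $L\circ\dot P$ are the continuous extensions of $\Pi_\perp$ and $\langle\,\cdot\,,\dot Pu\rangle$ to $H_\Lambda$. Since the singular part of $R(\zeta)$ is $\Pi/(\lambda-\zeta)$, the family $\Pi_\perp R(\zeta)\Pi_\perp$ is holomorphic at $\lambda$.

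Put $u(s)=\Pi(s)u/L(\Pi(s)u)$. Then $u(0)=u$ and $L(u(s))=1$, so $L(\dot u)=0$. Differentiating $(P(s)-\lambda_1(s))u(s)=0$ at $s=0$ gives
\begin{gather*}
 (P-\lambda)\dot u+(\dot P-\dot\lambda_1)u=0,\\
 (P-\lambda)\ddot u+2(\dot P-\dot\lambda_1)\dot u+(\ddot P-\ddot\lambda_1)u=0.
\end{gather*}
Applying $L$, we get
\begin{equation}
\label{derivs}
 \dot\lambda_1=\langle\dot Pu,u\rangle,\qquad \ddot\lambda_1=\langle\ddot Pu,u\rangle+2L(\dot P\dot u).
\end{equation}
In particular $\Pi_\perp\dot Pu=(\dot P-\dot\lambda_1)u=-(P-\lambda)\dot u$. As $\Pi\dot u=0$, it follows that
\[
 R(\zeta)\Pi_\perp\dot Pu=-\dot u+(\lambda-\zeta)R(\zeta)\dot u\longrightarrow-\dot u\quad\text{in }H_\Lambda,\qquad\zeta\to\lambda,
\]
and so $\dot u=\Pi_\perp\dot u=-\Pi_\perp R(\lambda)\Pi_\perp\dot Pu$. Now \eqref{derivs} reads
\begin{equation}
\label{second}
 \ddot\lambda_1=\langle\ddot Pu,u\rangle-2\langle\Pi_\perp R(\lambda)\Pi_\perp\dot Pu,\dot Pu\rangle.
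\end{equation}
The first term on the right is real, and \eqref{fgr} follows.
\end{proof}

\Remarks
1. By Lemma \ref{key}(1) and \eqref{pairing}, the last pairing in \eqref{second} is the limit as $\epsilon\to0+$ of the ordinary $L^2$ products $\langle(P-\lambda-i\epsilon)^{-1}\Pi_\perp\dot Pu,\Pi_\perp\dot Pu\rangle$. So \eqref{fgr} can be written without reference to $H_\Lambda$:
\[
 \Im\ddot\lambda_1=-2\lim_{\epsilon\to0+}\epsilon\,\|(P-\lambda-i\epsilon)^{-1}\Pi_\perp\dot Pu\|_{L^2}^2.
\]

\noindent
2. Suppose that $m=1$ and $s\mapsto p(s)\in\mathscr S$ is only of class $C^N$, $2\leq N\leq\infty$. Then $\Pi(s)$, $u(s)$ and $\lambda_1(s)=L(P(s)u(s))$ are $C^N$, and Part 2 is unchanged. This covers the smooth version of the golden rule noted in \cite{wang}.

\section{Proof of Theorem \ref{analytic}}
\label{pf2}

We perturb $P$ by conjugating it with a unitary group, an idea taken from Combes and Thomas \cite{ct}. The last step is a standard argument about analytic characteristic functions, see \cite{lukacs}.

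\begin{proof}[Proof of Theorem \ref{analytic}]
Let $u$ be an eigenfunction with eigenvalue $\lambda\in\Omega$, let $E$ be the orthogonal projection onto the eigenspace, and let $m$ be its rank. Fix a coordinate vector $e_j$ and put $\tau_sw(x)=w(x+se_j)$. The family $P(s):=\tau_sP\tau_{-s}$ has symbol $p(x+se_j,\xi)$, so it satisfies \eqref{family} with $a_1/2$ in place of $a_1$. As $\theta$ is small, \S\ref{hspace} applies with this value too. Let $\Pi(s)$ be the analytic family of projections of rank $m$ from Part 1 of \S\ref{pf1}.

For real $s$, the number $\lambda$ is an eigenvalue of $P(s)$ with orthogonal projection $\tau_sE\tau_{-s}$. By Lemma \ref{key}(2), the Riesz projection of the single point $\lambda$ already has rank $m$. It therefore equals $\Pi(s)$, and $\Pi(s)=\tau_sE\tau_{-s}$ on $Y$.

Since $E$ has finite rank and trigonometric polynomials are dense in $L^2$, we have $u=Ef$ for a trigonometric polynomial $f$. Then $\tau_su=\Pi(s)\tau_sf$ lies in $Y$ and is an $H_\Lambda$-valued analytic function of $s$ near $0$. As $\Pi(0):H_\Lambda\to L^2$ is bounded, the function
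\[
 \varphi(s):=\langle\Pi(0)\tau_su,u\rangle=\langle\tau_su,u\rangle=(2\pi)^n\sum_k|\widehat u(k)|^2e^{isk_j}
\]
is analytic near $0$. Its central difference quotient of order $2N$ at $0$, with step $h$, is
\[
 (-1)^N(2\pi)^n\sum_k\Big(\frac{2\sin(hk_j/2)}h\Big)^{2N}|\widehat u(k)|^2.
\]
Letting $h\to0$, we obtain from Fatou's lemma and Cauchy's estimates
\[
 \sum_kk_j^{2N}|\widehat u(k)|^2\leq|\varphi^{(2N)}(0)|\leq C^{2N+1}(2N)!,\qquad N\geq0.
\]
Multiplying by $c^{2N}/(2N)!$ with $0<c<1/C$ and summing gives $\sum_k\cosh(ck_j)|\widehat u(k)|^2<\infty$. This holds for every $j$, so $u\in\mathscr A_{\delta'}$ for some $\delta'>0$, and $u$ is real analytic.
\end{proof}

\end{document}
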